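\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=95pt,bottom=80pt,left=85pt,right=85pt]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bigness of the tangent bundle: a short proof]{Bigness of the tangent bundle of rational elliptic and weak del Pezzo surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2010: 14J26, 14J60\\
Keywords: tangent bundle, bigness, weak del Pezzo surface, conic fibration, root system}

\begin{abstract}
We give a short proof of the three theorems of H.~Kim, J.-S.~Kim and Y.~Lee on the bigness of the tangent bundle $T_S$ of rational elliptic surfaces and of weak del Pezzo surfaces of degree at most $4$.
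The negative statements all come from one inequality, which also shows that a rational surface with big $T_S$ has at most $\rho(S)$ fibrations.
In degree $4$, a single condition on the root system of $(-2)$-curves decides every case.
For cubic surfaces with six $(-2)$-curves, bigness is shown by explicit symmetric tensors.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex.
For a smooth projective surface $S$, let $\Pi:\PP(T_S)\to S$ be the bundle of rank one quotients of the tangent bundle, and let $\zeta$ be its tautological class.
The bundle $T_S$ is called big when $\zeta$ is big.

Surfaces of nonnegative Kodaira dimension with pseudo-effective $\zeta$ are described in \cite{HP,JLZ}.
Among uniruled surfaces, bigness is understood for $\PP^1$-bundles \cite{Kim23} and for del Pezzo surfaces, where it holds exactly in degree at least $5$ \cite{Mal21,HLS22}.
H.~Kim, J.-S.~Kim and Y.~Lee \cite{KKL24} went on to rational surfaces with $-K_S$ nef.
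Their main results are the three theorems below, and the purpose of this paper is to give a simpler proof of all three.

\begin{Thm}\label{elliptic}
No smooth projective rational elliptic surface has big tangent bundle.
\end{Thm}

A surface $S$ is weak del Pezzo if $-K_S$ is nef and big.
Its degree is $d=K_S^2$, its $(-1)$-curves are called lines, and its type is the Dynkin type of its $(-2)$-curves, of which there are at most $9-d$.

\begin{Thm}\label{deg4}
A weak del Pezzo surface of degree $4$ fails to have big tangent bundle if and only if it is of type $\emptyset$, $A_1$ or $A_2$, of type $2A_1$ with $8$ lines, or of type $A_3$ with $4$ lines.
\end{Thm}

\begin{Thm}\label{deg3}
For a weak del Pezzo surface $S$ of degree $d\le 3$, the following hold.
\begin{enumerate}
\item $T_S$ is not big if $S$ contains at most $7-d$ curves of self-intersection $-2$.
\item $T_S$ is big if $d=3$ and $S$ contains six such curves.
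\end{enumerate}
\end{Thm}

Theorem~\ref{deg4} has since been applied to blow-ups of ruled surfaces \cite{KK26}, and the method of \cite{KKL24} was used by Zhang \cite{Zha26} to show that $T_S$ is almost nef in degree $4$.

In \cite{KKL24}, Theorem~\ref{elliptic} is derived from Kodaira's list of singular fibers.
The other two theorems are reduced, through diagrams of specializations between the types, to a toric surface and ten further types.
Each of the ten is treated by a computation on its own plane model, and type $E_6$ also needs logarithmic forms and orbifold Riemann--Roch.
The proof given here uses no specialization, no classification of elliptic fibers and no orbifolds.
Plane models appear only for the types $A_5+A_1$ and $E_6$.
Beyond textbook material, we rely on the classical list of cubic surfaces, stated in Section~6.

As in \cite{HLS22,KKL24}, we work with the divisor that a fibration of $S$ defines in $\PP(T_S)$.
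The main tool is Proposition~\ref{criterion}.
It extends, for surfaces, the criterion of \cite[Lemma~2.2]{KKL22} from sums of these divisors to combinations with arbitrary signs, so that it can be enough to count fibrations.
The underlying principle is the rigidity of the negative part of a divisorial Zariski decomposition \cite{Bou04,Nak04}, although we need only fixed parts of linear systems.
The other simplifications are a parity test for reduced fibers, the use of pencils that may have fixed components, and an explicit quadratic tensor for type $E_6$.
The complementary pairs of conic pencils in degree $4$ come from \cite{HLS22}.
The three pencils for type $D_4$, the plane model for type $E_6$, and the idea of cancelling poles by a tensor that vanishes on exceptional curves come from \cite[Section~6]{KKL24}.

Section~2 contains the criteria, and Section~3 deduces Theorem~\ref{elliptic}.
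After two lemmas on conic fibrations in Section~4, we prove Theorem~\ref{deg4} in Section~5 and Theorem~\ref{deg3} in Section~6.

\section{Preliminaries}

Let $S$ be a smooth projective rational surface, with Picard number $\rho(S)$.
A divisor class is \emph{effective} if it has a nonzero section; in particular the zero class is effective.
Sections of $m\zeta+\Pi^*B$ are the same as sections of $\Sym^mT_S\otimes\Oo_S(B)$.

\begin{Lem}[{cf.\ \cite[Lemmas~2.3 and 2.4]{HLS22}}]\label{big}
\leavevmode
\begin{enumerate}
\item If $m\zeta-\Pi^*B$ is effective for some $m>0$ and some big divisor $B$, then $T_S$ is big.
\item If $T_S$ is big and $S\to S'$ contracts a $(-1)$-curve, then $T_{S'}$ is big.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Choose $A$ with $\zeta+\Pi^*A$ ample, and $n>0$ with $nB-A$ effective. Then
\[
(nm+1)\zeta=(\zeta+\Pi^*A)+n(m\zeta-\Pi^*B)+\Pi^*(nB-A)
\]
is ample plus effective.

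(2) By Hartogs' theorem, $H^0(S,\Sym^mT_S)\subseteq H^0(S',\Sym^mT_{S'})$ for all $m$.
\end{proof}

A \emph{fibration} is a surjective morphism $f:S\to\PP^1$ with connected fibers, taken up to automorphisms of $\PP^1$.
If $F$ is a general fiber, put
\[
D_f=\sum_{b\in\PP^1}\bigl(f^*b-(f^*b)_{\rm red}\bigr),\qquad K_f=K_S+2F-D_f
\]
(cf.\ \cite{Ser92}).
The differential $df$ is a section of $\Omega_S(2F)$, and the divisorial part of its zero scheme is $D_f$.
Since $\Omega_S\cong T_S(K_S)$, it gives a section of $T_S(K_f)$ with finitely many zeros, hence a prime divisor
\[
Y_f\sim\zeta+\Pi^*K_f .
\]
Over a general point of $S$, the divisor $Y_f$ is the quotient of $T_S$ by the tangent line of the fiber.
So distinct fibrations give distinct divisors.

\begin{Lem}\label{mult}
Let $A$ be a divisor on $S$, and let $f$ be a fibration whose general fiber $F$ has genus $g$.
The multiplicity $a$ of $Y_f$ in any member $\Delta$ of $|m\zeta-\Pi^*A|$ satisfies
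\[
a(2-2g)\ge A\cdot F .
\]
\end{Lem}

\begin{proof}
The part of $Y_f$ over $F$ is the section $\widetilde F$ given by the quotient $T_S|_F\to N_{F|S}\cong\Oo_F$.
Hence $\zeta\cdot\widetilde F=0$ and $Y_f\cdot\widetilde F=K_f\cdot F=2g-2$.
For general $F$, the curve $\widetilde F$ does not lie in $\Delta-aY_f$.
Thus $0\le(\Delta-aY_f)\cdot\widetilde F=-A\cdot F+a(2-2g)$.
\end{proof}

\begin{Prop}\label{criterion}
Suppose that $T_S$ is big.
Let $f_1,\dots,f_n$ be distinct fibrations, and let $a_1,\dots,a_n$ be integers, not all zero, with $\sum a_i\ge0$.
Then $\sum a_iK_{f_i}$ is not effective.
In particular, $S$ has at most $\rho(S)$ fibrations.
\end{Prop}

\begin{proof}
We claim that $\dim|Z|=0$ for every $Z=\sum b_iY_{f_i}$ with all $b_i\ge0$.
Choose an ample divisor $A$ of degree at least $2b_i$ on the fibers of $f_i$, for each $i$.
By Kodaira's lemma, $\Delta=m\zeta-\Pi^*A$ is effective for some $m$.
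By Lemma~\ref{mult}, every member of $|\Delta|$ contains $Z$.
The claim follows from
\[
\dim|\Delta-Z|=\dim|\Delta|\ge\dim|\Delta-Z|+\dim|Z|.
\]

Now suppose that $\sum a_iK_{f_i}\sim E\ge0$.
Put $k=\sum a_i$, and write $\sum a_iY_{f_i}=Z_+-Z_-$ with $Z_\pm$ effective and without common component.
Then $Z_+\ne0$ and
\[
Z_+\sim k\zeta+Z_-+\Pi^*E .
\]
If $k>0$, then $Z_+$ is big, so a multiple of it moves.
If $k=0$, then $Z_-+\Pi^*E$ is a second member of $|Z_+|$.
Both cases contradict the claim.

Finally, an integral linear relation among the classes $K_f$ has $\sum a_i\ge0$ after a change of sign.
So these classes are linearly independent in $\Pic(S)$.
\end{proof}

\section{Rational elliptic surfaces}

\begin{proof}[{\bf Proof of Theorem~\ref{elliptic}}]
Let $A$ be ample on $S$.
If $T_S$ were big, then $|m\zeta-\Pi^*A|$ would be nonempty for some $m$ by Kodaira's lemma.
Lemma~\ref{mult}, applied to the elliptic fibration, would give $0\ge A\cdot F$, which is absurd.
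\end{proof}

\section{Weak del Pezzo surfaces}

Let $S$ be a weak del Pezzo surface of degree $d\le4$.
We use the following standard facts \cite[Sections~8.1 and 8.2]{Dol12}.
\begin{itemize}
\item $S$ is an iterated blow-up of $\PP^2$.
So $\Pic(S)$ has an orthogonal basis $H,E_1,\dots,E_{9-d}$ with $H^2=1$, $E_i^2=-1$ and $K_S=-3H+\sum E_i$.
We call any basis with these properties \emph{standard}.
\item Every negative curve is a line or a $(-2)$-curve, and the $(-2)$-curves are the irreducible curves orthogonal to $K_S$.
Contracting a line gives a weak del Pezzo surface of degree $d+1$.
\item The classes of square $-2$ in the negative definite lattice $K_S^\perp$ form a root system, of type $D_5$ if $d=4$ and $E_6$ if $d=3$.
The $(-2)$-curves are the simple roots of a subsystem $R$.
In particular, each root in $R$ is effective up to sign.
\end{itemize}

A \emph{line class} is a class $\ell$ with $\ell^2=K_S\cdot\ell=-1$.
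A \emph{conic class} is a class $c$ with $c^2=0$ and $K_S\cdot c=-2$.
A fibration with rational general fiber is a \emph{conic fibration}.

\begin{Lem}\label{classes}
Let $d=3$ or $4$.
\begin{enumerate}
\item A line class is effective. It is the class of a line if and only if it is nonnegative on all $(-2)$-curves.
\item For a conic class $c$, the system $|c|$ is a pencil whose moving part defines a conic fibration.
If $c$ is nonnegative on all $(-2)$-curves, then $c$ is the class of a fiber.
\end{enumerate}
\end{Lem}

\begin{proof}
Riemann--Roch gives $h^0(\ell)\ge1$ and $h^0(c)\ge2$.
Recall that every class $M$ satisfies $dM^2\le(K_S\cdot M)^2$ and $M^2\equiv K_S\cdot M \pmod 2$.

A member of $|\ell|$ has the form $M+Z$, where $M$ is an irreducible curve with $-K_S\cdot M=1$ and $Z$ is a sum of $(-2)$-curves.
Then $M^2<0$, so $M$ is a line.

Next write $c=M+Z$ with $M$ the moving part.
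Since $M\neq0$ and $M^2\ge0$, the values $-K_S\cdot M=0,1$ are impossible.
So $-K_S\cdot M=2$, $M^2=0$, and $Z$ is a sum of $(-2)$-curves.
Thus $|M|$ is free and $M$ is a multiple of the fiber $F$ of a fibration.
By adjunction, $F$ is rational and $M\sim F$.

In both cases $(M+Z)^2=M^2$, that is, $Z^2=2(M+Z)\cdot Z$.
If $M+Z$ is nonnegative on all $(-2)$-curves, then $Z^2\ge0$, so $Z=0$.
The converse in (1) is clear.
\end{proof}

\begin{Lem}\label{parity}
Let $f$ be a conic fibration with fiber class $F$.
A non-reduced fiber has the form $C+C'+2Z$, where $C,C'$ are disjoint $(-2)$-curves and $Z$ is the sum of the other components.
In particular, if some divisor orthogonal to $R$ has odd degree on $F$, then $D_f=0$.
\end{Lem}

\begin{proof}
A singular fiber arises from a smooth one by blow-ups, and no center lies on a $(-2)$-curve.
The first blow-up gives two $(-1)$-curves meeting at a node.
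If the second center is not this node, then from that stage on every node lies on a $(-2)$-curve, and the fiber stays reduced.
If it is the node, we get $C+C'+2E$.
Each later center then lies only on the newest component, and creates another component of multiplicity $2$.
\end{proof}

\section{Weak del Pezzo surfaces of degree $4$}

Let $d=4$. Fix a standard basis and put $\eps_i=H-E_i+\frac12K_S$ for $1\le i\le5$.
Then $K_S\cdot\eps_i=0$ and $\eps_i\cdot\eps_j=-\delta_{ij}$.
The $40$ roots, the $10$ conic classes and the $16$ line classes are, respectively,
\[
\pm\eps_i\pm\eps_j\ \ (i\ne j),\qquad
c_i^\pm=-\tfrac12K_S\pm\eps_i,\qquad
-\tfrac14K_S+\tfrac12\sum_{i=1}^5 s_i\eps_i\ \ \Bigl(s_i=\pm1,\ \prod s_i=-1\Bigr).
\]
For instance, $E_j$ is the line class whose only negative sign is $s_j$.
We call $\{i,j\}$ the \emph{support} of the root $\pm\eps_i\pm\eps_j$, and we consider the condition
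\[
\text{$R$ contains two roots with disjoint supports.}\tag{$*$}
\]
Let $R_0=\{\pm\eps_i\pm\eps_j: 1\le i<j\le3\}$, a root system of type $A_3$.

\begin{proof}[{\bf Proof of Theorem~\ref{deg4}}]
By Lemmas~\ref{4big} and \ref{4notbig} below, $T_S$ is big if and only if $(*)$ holds, and otherwise $R\subseteq R_0$ after renumbering.
The subsystems of $R_0$ have types $\emptyset$, $A_1$, $A_2$, $2A_1$ and $A_3$.
The first three types contain no orthogonal roots, so they never satisfy $(*)$.

For the types $2A_1$ and $A_3$ it remains to count lines.
Each orbit of the Weyl group $W(R)$ contains exactly one class that is nonnegative on the simple roots.
So by Lemma~\ref{classes}, the lines correspond to the orbits of $W(R)$ on line classes, that is, on sign vectors $(s_1,\dots,s_4)\in\{\pm1\}^4$.

If $(*)$ fails, we may take $R=\{\pm\eps_1\pm\eps_2\}$ or $R=R_0$.
The orbits are classified by $(s_1s_2,s_3,s_4)$ or by $(s_1s_2s_3,s_4)$, so there are $8$ or $4$ lines.
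If $(*)$ holds, then up to order and signs of the $\eps_i$, the system $R$ is generated by $\eps_1-\eps_2$ and $\eps_3-\eps_4$, together with $\eps_2-\eps_3$ in type $A_3$.
Then $W(R)$ permutes the four signs as $\mathfrak S_2\times\mathfrak S_2$ or $\mathfrak S_4$, so there are $9$ or $5$ lines.
\end{proof}

\begin{Lem}\label{4big}
If $(*)$ holds, then $T_S$ is big.
\end{Lem}

\begin{proof}
Let $c$ be a conic class, and let $u,w$ be a basis of $H^0(S,\Oo_S(c))$.
Then $u\,dw-w\,du$ is a nonzero section of $\Omega_S(2c)\cong T_S(K_S+2c)$.
Taking $c=c_i^\pm$, we see that the ten classes $\zeta\pm\Pi^*(2\eps_i)$ are effective.

By $(*)$, after renumbering there are effective roots $\alpha,\beta$ with supports $\{1,2\}$ and $\{3,4\}$.
For one of the two classes $c=c_5^\pm$,
\[
\ell=\tfrac12(c-\alpha-\beta)=-\tfrac14K_S+\tfrac12\sum s_i\eps_i
\]
has an odd number of negative signs.
It is then a line class, so it is represented by an effective divisor $L$.
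Since $c=2\ell+\alpha+\beta$, we can choose $u$ vanishing on $2L$, and then $u\,dw-w\,du$ vanishes on $L$.
Hence $\zeta+\Pi^*(2s_5\eps_5-\ell)$ is effective.
Adding $\zeta-\Pi^*(2s_5\eps_5)$ shows that $2\zeta-\Pi^*\ell$ is effective.
Therefore so is
\[
4(2\zeta-\Pi^*\ell)+\sum_{i=1}^5\bigl(\zeta+\Pi^*(2s_i\eps_i)\bigr)=13\zeta+\Pi^*K_S .
\]
As $-K_S$ is big, Lemma~\ref{big} applies.
\end{proof}

\begin{Lem}\label{4notbig}
If $(*)$ fails, then $R\subseteq R_0$ after renumbering, and $T_S$ is not big.
\end{Lem}

\begin{proof}
The supports of the roots of $R$ meet pairwise.
If they involve at least four indices, then after renumbering they include $\{1,2\}$, $\{1,3\}$ and $\{1,4\}$.
Reflecting a root with the first support in a root with the second gives a root of $R$ with support $\{2,3\}$, which misses $\{1,4\}$.
This is a contradiction, so we may assume $R\subseteq R_0$.

Now $c_5^+$, $c_5^-$ and $c_4^+$ are orthogonal to $R$.
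By Lemma~\ref{classes}, $c_5^\pm$ are the fiber classes of two conic fibrations $f_\pm$.
Since $c_4^+\cdot c_5^\pm=1$, Lemma~\ref{parity} gives $D_{f_\pm}=0$.
Thus $K_{f_+}+K_{f_-}=2\eps_5-2\eps_5=0$, and $T_S$ is not big by Proposition~\ref{criterion}.
\end{proof}

\section{Weak del Pezzo surfaces of degree $\le3$}

If $d=3$, then $|-K_S|$ realizes $S$ as the minimal resolution of a cubic surface $X\subset\PP^3$ with at most rational double points.
We use the following part of the classification of these surfaces; see \cite{BW79} and \cite[Section~9.2]{Dol12}, and \cite{Dyn57} for (a).
\begin{itemize}
\item[(a)] Two root subsystems of $E_6$ of the same type are conjugate under $W(E_6)$.
So a change of standard basis carries $R$ to any prescribed subsystem of its type.
\item[(b)] There are thirteen types of rank at most $4$.
Ten of them are $A_{n_1-1}+\dots+A_{n_k-1}$ with $n_1+\dots+n_k=6$ and $k\ge2$, where $A_0=\emptyset$.
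The others are $D_4$, $A_2+2A_1$ and $4A_1$.
In the last two types $S$ has $8$ and $9$ lines, respectively.
\item[(c)] The types of rank $6$ are $3A_2$, $A_5+A_1$ and $E_6$, and each determines $S$ up to isomorphism.
\end{itemize}

\begin{proof}[{\bf Proof of Theorem~\ref{deg3}}]
(1) For $d=3$, the assertion follows from (b) and Lemmas~\ref{eight}, \ref{typeA} and \ref{D4} below.

Let $d\le2$. If $S$ contains a $(-2)$-curve $C$, then some line meets a $(-2)$-curve.
Indeed, $S$ has a conic fibration, and $C$ meets or lies in one of its singular fibers.
The union of $C$ and this fiber is connected, consists of lines and $(-2)$-curves, and contains curves of both kinds.
Contract a line that meets a $(-2)$-curve, or any line if $R=\emptyset$.
The $(-2)$-curves of the new surface correspond to those of $S$ that miss the line, so there are at most $7-(d+1)$ of them.
We conclude by Lemma~\ref{big}(2) and descending induction on $d$.

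(2) This follows from (c) and Proposition~\ref{six}.
\end{proof}

\begin{Lem}\label{eight}
If $d=3$ and $S$ has at least $8$ lines, then $T_S$ is not big.
\end{Lem}

\begin{proof}
For each line $\ell$, the conic class $-K_S-\ell$ gives a fibration by Lemma~\ref{classes}.
A general fiber maps to a smooth conic in $X$, and the plane of this conic cuts $X$ residually in the image of $\ell$.
So distinct lines give distinct fibrations.
Since $\rho(S)=7$, Proposition~\ref{criterion} applies.
\end{proof}

\begin{Lem}\label{typeA}
If $d=3$ and $S$ has type $A_{n_1-1}+\dots+A_{n_k-1}$ with $\sum n_i=6$ and $k\ge2$, then $T_S$ is not big.
\end{Lem}

\begin{proof}
Divide $\{1,\dots,6\}$ into blocks of sizes $n_1,\dots,n_k$.
By (a), we may assume that $R$ consists of the roots $E_i-E_j$ with $i\neq j$ in the same block.
Fix an ample divisor $A$.
In each of two blocks choose an index maximizing $A\cdot E_i$, and number these indices $1$ and $2$.
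A $(-2)$-curve $C\sim E_i-E_j$ has $A\cdot E_i>A\cdot E_j$, so $j\notin\{1,2\}$.
Hence $E_1\cdot C\le0$ and $E_2\cdot C\le0$.

By Lemma~\ref{classes}, the conic classes $H-E_1$ and $-K_S-E_2$ are therefore the fiber classes of fibrations $f$ and $g$.
The divisor $H$ is orthogonal to $R$ and has degrees $1$ and $3$ on them, so $D_f=D_g=0$ by Lemma~\ref{parity}.
Thus
\[
K_f+K_g=2(H-E_1-E_2).
\]
This is twice a line class, hence effective, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{Lem}\label{D4}
If $d=3$ and $S$ has type $D_4$, then $T_S$ is not big.
\end{Lem}

\begin{proof}
By (a), we may assume that $R$ is generated by $E_1-E_2$, $E_3-E_4$, $E_5-E_6$ and $H-E_1-E_3-E_5$.
The conic classes
\[
F_i=-K_S-(H-E_{2i-1}-E_{2i})\qquad(i=1,2,3)
\]
are orthogonal to $R$, so they are the fiber classes of fibrations $f_i$.
Since $S$ does not contain four disjoint $(-2)$-curves, Lemma~\ref{parity} shows that $f_i$ has at most one non-reduced fiber, and hence that $F_i-2D_{f_i}$ is effective.
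From $\sum F_i=-2K_S$ we get
\[
2\sum K_{f_i}=6K_S+4\sum F_i-2\sum D_{f_i}=\sum(F_i-2D_{f_i}),
\]
and Proposition~\ref{criterion} applies.
\end{proof}

\begin{Prop}\label{six}
If $d=3$ and $S$ has type $3A_2$, $A_5+A_1$ or $E_6$, then $T_S$ is big.
\end{Prop}

\begin{proof}
By (c) and Lemma~\ref{big}(1), it is enough to find, on one surface of each type, a nonzero section of some $\Sym^mT_S$ that vanishes on a big divisor.

\smallskip
\emph{Type $3A_2$} (cf.\ \cite{Hsi15}).
The cubic $xyz=w^3$ is toric, and so is its minimal resolution $S$.
Each boundary curve is fixed pointwise by a one-parameter subgroup of the torus, whose vector field vanishes on that curve.
The product of these vector fields vanishes on the whole boundary, which has class $-K_S$.

\smallskip
For the other two types, let $x,y$ be affine coordinates on $\PP^2$, let $n=2$ or $3$, and put $t=y-x^n$.
Let $S$ be obtained by blowing up the origin and the next five infinitely near points on the curve $t=0$.
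Denote by $C_1,\dots,C_6\subset S$ the irreducible exceptional curves in order of appearance.
Denote by $\Gamma$, $L_0$ and $L_\infty$ the strict transforms of the curve $t=0$, the line $y=0$ and the line at infinity.
The divisor $\Gamma+L_\infty$ for $n=2$, and $\Gamma$ for $n=3$, is anticanonical and nonnegative on its components.
So $S$ is weak del Pezzo of degree $3$.
Its $(-2)$-curves are the chain $C_1,\dots,C_5$ and one further curve.
For $n=2$ this is $\Gamma$, which misses the chain, and the type is $A_5+A_1$.
For $n=3$ it is $L_0$, which meets $C_3$, and the type is $E_6$.

Write $\ord_k$ for the order of vanishing along $C_k$.
At a general point of $C_k$, the functions $x$ and $\tau=t/x^k$ are local coordinates and $C_k=\{x=0\}$.
So $\ord_kx=1$, $\ord_kt=k$ and $\ord_ky=\min\{k,n\}$.
A rational vector field $v$ has $v(\tau)=\tau\,(v(t)/t-k\,v(x)/x)$, and therefore
\begin{equation}\label{order}
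\ord_kv\ge\min\Bigl\{\ord_k\frac{v(x)}x,\ \ord_k\frac{v(t)}t\Bigr\}.
\end{equation}
Let $r=x\partial_x+y\partial_y$.
The fields $xr$ and $yr$, and all linear vector fields, are regular on $\PP^2$.
The field $r$ vanishes on the line at infinity.

\smallskip
\emph{Type $A_5+A_1$} ($n=2$).
The field $v=y\partial_x-2xr$ has
\[
v(x)/x=t/x-x,\qquad v(t)/t=-4x .
\]
By \eqref{order}, it is regular on $S$ and vanishes on $C_2,\dots,C_6$.
The field $r$ vanishes at the origin, so it is regular along $C_1$.
Hence for $N\gg0$ the tensor $rv^N$ is regular on $S$.
It vanishes on the big divisor $L_\infty$.

\smallskip
\emph{Type $E_6$} ($n=3$).
The fields $v=yr$ and $e=x\partial_x+3y\partial_y$ have
\[
v(x)/x=y,\qquad v(t)/t=y-2x^3y/t,\qquad e(x)/x=1,\qquad e(t)/t=3 .
\]
By \eqref{order}, $e$ is regular on $S$ and $\ord_kv\ge\min\{k,6-k\}$.
So $v$ is regular on $S$ and vanishes on $L_0,C_1,\dots,C_5$.
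Consider the nonzero tensor
\[
q=4(y\partial_x)^2-9(xr)(yr)=\frac{y}{x^2}\bigl(9t\,r^2-6y\,re+y\,e^2\bigr),
\]
where the second equality follows from $2x\partial_x=3r-e$.
The first expression shows that $q$ is regular on $\PP^2$.
Along $C_6$ we have $\ord_6t=6$, $\ord_6y=3$ and $\ord_6r=\ord_6(v/y)\ge-3$.
So the term in parentheses is regular along $C_6$, and $\ord_6q\ge\ord_6(y/x^2)=1$.
Hence for $N\gg0$ the tensor $qv^N$ is regular on $S$ and vanishes on $L_0+C_1+\dots+C_6$.
This divisor is big, because it is the support of the total transform of a line in $\PP^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou04}
S. Boucksom, \textit{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem{BW79}
J. W. Bruce, C. T. C. Wall, \textit{On the classification of cubic surfaces}, J. Lond. Math. Soc. (2) \textbf{19} (1979), 245--256.

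\bibitem{Dol12}
I. Dolgachev, Classical algebraic geometry. A modern view, Cambridge University Press, Cambridge, 2012.

\bibitem{Dyn57}
E. B. Dynkin, \textit{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244.

\bibitem{HLS22}
A. H\"oring, J. Liu, F. Shao, \textit{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 27--59.

\bibitem{HP}
A. H\"oring, T. Peternell, \textit{Stein complements in compact K\"ahler manifolds}, arXiv:2111.03303.

\bibitem{Hsi15}
J.-C. Hsiao, \textit{A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings}, J. Algebra Appl. \textbf{14} (2015), 1550098.

\bibitem{JLZ}
J. Jia, Y. Lee, G. Zhong, \textit{Smooth projective surfaces with pseudo-effective tangent bundles}, arXiv:2302.10077.

\bibitem{KK26}
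H. Kim, J.-S. Kim, \textit{Bigness of tangent bundles of blow-ups of ruled surfaces}, arXiv:2607.03382.

\bibitem{KKL22}
H. Kim, J.-S. Kim, Y. Lee, \textit{Bigness of the tangent bundle of a Fano threefold with Picard number two}, arXiv:2201.06351.

\bibitem{KKL24}
H. Kim, J.-S. Kim, Y. Lee, \textit{Positivity of the tangent bundle of rational surfaces with nef anticanonical divisor}, arXiv:2408.14411.

\bibitem{Kim23}
J.-S. Kim, \textit{Bigness of the tangent bundles of projective bundles over curves}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 1115--1122.

\bibitem{Mal21}
D. Mallory, \textit{Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity}, Algebra Number Theory \textbf{15} (2021), 2019--2036.

\bibitem{Nak04}
N. Nakayama, Zariski-decomposition and abundance, MSJ Memoirs \textbf{14}, Mathematical Society of Japan, Tokyo, 2004.

\bibitem{Ser92}
F. Serrano, \textit{Fibred surfaces and moduli}, Duke Math. J. \textbf{67} (1992), 407--421.

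\bibitem{Zha26}
Q. Zhang, \textit{Positivity of tangent bundle of weak Del Pezzo surfaces of degree $4$}, arXiv:2604.09300.

\end{thebibliography}
\end{document}
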